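\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{assum}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\IK}{\mathsf{IK}}
\newcommand{\BK}{\mathsf{BK}}
\newcommand{\mo}[1]{\mathfrak{#1}}
\newcommand{\st}{\mathrm{st}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Definability and Axiomatisability of Frame Conditions\\ for Intuitionistic K}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We determine which Geach conditions have a finitely axiomatisable modal logic when Kripke semantics is read intuitionistically, in the sense of Simpson. Only the Horn conditions and the forms of seriality do. Every other one, including directedness and density, has no axiomatisation in finitely many variables and none by canonical formulae. This answers a question of Simpson from 1994. In contrast, the Goldblatt-Thomason theorem holds unchanged for all coherent frame conditions.
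\end{abstract}

%================================================================================
\section{Introduction}

Two questions can be asked of any condition on an accessibility relation: whether modal formulae define it, and how the formulae that it makes valid can be axiomatised. Over classical logic both have well-known answers. The Goldblatt-Thomason theorem~\cite{GT75} describes the definable elementary classes by four closure properties. The theorem of Lemmon and Scott~\cite{LS77}, later generalised by Sahlqvist~\cite{Sah75}, says that each \emph{Geach condition}
\[
  G(k,l,m,n): \qquad \forall x,y,z\, \big( xR^ky \wedge xR^mz \to \exists u\,(yR^lu \wedge zR^nu) \big)
\]
is both defined and completely axiomatised by the formula $\Diamond^k\Box^l p \to \Box^m\Diamond^n p$.

De Groot~\cite{dG22} proved Goldblatt-Thomason theorems for many modal intuitionistic logics by treating their frames as dialgebras, and one for constructive K appears in~\cite{dGSC26}. The dialgebraic method does not reach the logic $\IK$ of Fischer Servi~\cite{FS84}, Plotkin and Stirling~\cite{PS86} and Simpson~\cite{Sim94}, and \cite{dG22} ends by asking what can be proved about it.

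What sets $\IK$ apart is that it results from reading ordinary Kripke semantics in an intuitionistic metatheory~\cite{Sim94} (see also~\cite{dGMS26}). The same recipe gives a logic $\IK(T)$ for each coherent theory $T$ of a binary relation. It consists of the modal formulae whose standard translation follows from $T$ in intuitionistic predicate logic. Simpson found a labelled natural deduction system for every $\IK(T)$, and finite Hilbert systems for the combinations of seriality, reflexivity, symmetry, transitivity and euclideanness. He also showed that the expected axiom is too weak for directedness, $G(1,1,1,1)$, and left the axiomatisation of that logic open~\cite[Ch.~6]{Sim94}. To our knowledge it has remained open. The known completeness theorems for Geach axioms either concern Horn conditions and seriality~\cite{Lyo21}, or use the larger class of birelational frames~\cite{PS86,MMS21}.

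In this paper we solve the problem for all Geach conditions. Call $G = G(k,l,m,n)$ \emph{Horn} if $l+n \leq 1$. Call it \emph{serial} if $m = 0$ and $n = k+l$, or $k = 0$ and $l = m+n$; such a condition only asserts that certain points have $R^l$- or $R^n$-successors. Our main result (Thm.~\ref{thm:dichotomy}) is:
\begin{center}
{\it
If $G$ is Horn or serial, then $\IK(G)$ is axiomatised by one canonical formula.\\
Otherwise it has no axiomatisation in finitely many variables,\\
and no axiomatisation by canonical formulae.}
\end{center}
So there is no Sahlqvist completeness theorem for the semantics that motivates $\IK$, even if infinitely many axioms are allowed. We also show that the logic of directed preorders, Simpson's version of $\mathsf{S4.2}$, needs infinitely many variables (Thm.~\ref{thm:interval}). The question of definability has the opposite answer (Thm.~\ref{thm:gt}): a coherent condition is definable over Simpson's frames exactly when it has the four closure properties of Goldblatt and Thomason.

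The positive half of the dichotomy is essentially known~\cite{Sim94,Lyo21}, and its proof resembles the treatment of Horn conditions in products of modal logics~\cite{GS98}. The negative half is new. It uses chromatic numbers in the manner of Hughes~\cite{Hug90}, and an inverse system of graphs due to Hodkinson and Venema~\cite{HV05}. Copies of a diagram indexed by a graph also occur in Kikot's dichotomy for classical logics~\cite{Kik15}, and non-finitely axiomatisable two-dimensional logics were found by Kurucz and Marcelino~\cite{KM12}. In our case the classical logics have a single Sahlqvist axiom, so the obstruction has to be placed in the intuitionistic order.

We fix terminology in Sec.~\ref{sec:prelim} and treat definability in Sec.~\ref{sec:gt}. The dichotomy is proved in Sec.~\ref{sec:dichotomy}, and Sec.~\ref{sec:app} deals with specific logics.

%================================================================================
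\section{Intuitionistic K and its Frames}\label{sec:prelim}

Formulae are built from proposition letters and $\bot$ using $\wedge, \vee, \to, \Box$ and $\Diamond$. A \emph{Kripke frame} is a nonempty set with a binary relation $R$, whose pairs we call \emph{edges}. A \emph{homomorphism} is a map that preserves $R$.

\begin{definition}
A \emph{birelational frame} is a triple $(X,\leq,R)$, where $\leq$ is a partial order and
\begin{enumerate}[(F1)]
\item if $x \leq x'$ and $xRy$, then $x'Ry'$ for some $y' \geq y$;
\item if $xRy$ and $y \leq y'$, then $x'Ry'$ for some $x' \geq x$.
\end{enumerate}
Letters are interpreted as upsets, and the intuitionistic connectives have their usual meaning. We put $x \Vdash \Diamond\phi$ if some $R$-successor of $x$ satisfies $\phi$, and $x \Vdash \Box\phi$ if $y \Vdash \phi$ whenever $x \leq x' R y$. A \emph{p-morphism} of birelational frames is a map that is a p-morphism for both $\leq$ and $R$.
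\end{definition}

Truth sets are upsets, and pulling back a valuation along a p-morphism preserves truth. The logic $\IK$ consists of the formulae valid in all birelational frames. A \emph{logic} is a superset of $\IK$ closed under modus ponens, necessitation and substitution. A set $\Sigma$ \emph{axiomatises} the least logic containing it. The formulae valid in a birelational frame always form a logic.

\begin{definition}
An \emph{$\IK$-algebra} $\mathcal{A}$ is a Heyting algebra with operations $\Box$ and $\Diamond$ that validates $\IK$. Its prime filters, ordered by inclusion, form a frame $\mathcal{A}_+$, where $\mo{p}R\mo{q}$ if for all $a \in \mathcal{A}$,
\[
  \Box a \in \mo{p} \text{ implies } a \in \mo{q},
  \qquad\text{and}\qquad
  a \in \mo{q} \text{ implies } \Diamond a \in \mo{p}.
\]
A formula is \emph{canonical} if it is valid in $\mathcal{A}_+$ whenever it is valid in $\mathcal{A}$.
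\end{definition}

The canonical model construction~\cite{FS84,Sim94} shows that $\mathcal{A}_+$ is birelational, and that $a \mapsto \{ \mo{p} \mid a \in \mo{p} \}$ embeds $\mathcal{A}$ into the algebra of upsets of $\mathcal{A}_+$.

\begin{definition}
A \emph{first-order frame} $\mo{M}$ consists of a poset $W$ of \emph{worlds}, a Kripke frame $\mo{M}_w$ (the \emph{stalk}) for each $w \in W$, and homomorphisms $\mo{M}_w \to \mo{M}_{w'}$ for $w \leq w'$ that respect identities and composition. Its \emph{total frame} is the disjoint union of the stalks, with $(w,d) \leq (w',d')$ if $w \leq w'$ and $d'$ is the image of $d$. This frame is birelational, and we interpret formulae in it.
\end{definition}

We use the same name for an element and its images at later worlds. Thus $\Box^j\phi$ holds at $(w,d)$ iff, in every world $w' \geq w$, all $R^j$-successors of $d$ satisfy $\phi$. First-order frames with valuations are just Kripke models for intuitionistic predicate logic with equality. Truth of $\phi$ is truth of its standard translation $\st_x(\phi)$.

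\begin{definition}
A formula of the first-order language of $R$ is \emph{coherent} if it is built from atoms, $\top$ and $\bot$ using $\wedge$, $\vee$ and $\exists$. A \emph{coherent theory} $T$ is a set of sentences $\forall\bar{x}(\alpha \to \beta)$ with $\alpha,\beta$ coherent. A \emph{first-order $T$-frame} is a first-order frame whose stalks all satisfy $T$, and $\IK(T)$ is the logic of these frames. We write $\BK(T)$ for the logic of the birelational frames $(X,\leq,R)$ such that $(X,R)$ satisfies $T$.
\end{definition}

The first-order $T$-frames are those that force $T$. By Kripke completeness, $\phi \in \IK(T)$ iff $T$ intuitionistically proves $\forall x\,\st_x(\phi)$, so this is Simpson's logic. If $\Gamma$ is a set of Geach conditions, then the total frame of a first-order $\Gamma$-frame satisfies $\Gamma$. Hence $\BK(\Gamma) \subseteq \IK(\Gamma)$.

\begin{example}\label{exm:geach}
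For $G = G(k,l,m,n)$ put
\[
  \gamma_G = (\Diamond^k\Box^l p \to \Box^m\Diamond^n p) \wedge (\Diamond^m\Box^n p \to \Box^k\Diamond^l p).
\]
This formula defines the first-order $G$-frames. As $G(k,l,m,n)$ is equivalent to $G(m,n,k,l)$, it suffices to check this for the first conjunct.

Suppose the stalks satisfy $G$, and $xR^ky$ and $y \Vdash \Box^lp$ at $w$. If $xR^mz$ at a later world, then the point $u$ that $G$ provides there satisfies $p$, so $z \Vdash \Diamond^np$. Conversely, suppose the conjunct is valid and $xR^ky$, $xR^mz$ at $w$. Let $p$ hold at $(w',u)$ iff $w' \geq w$ and $yR^lu$ at $w'$. Then $(w,z) \Vdash \Diamond^np$, which gives the point required by $G$.
\end{example}

%================================================================================
\section{A Goldblatt-Thomason Theorem}\label{sec:gt}

A class of frames is \emph{axiomatic} if it consists of the frames that validate some set of formulae. The prime filters of the algebra of a first-order frame only form a birelational frame, so the proof in~\cite{dG22} cannot be repeated. We instead reduce to the classical theorem, using Friedman's translation~\cite{Fri78}.

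\begin{theorem}\label{thm:gt}
For a coherent theory $T$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item The class of first-order $T$-frames is axiomatic.
\item The class of Kripke frames satisfying $T$ is axiomatic in classical modal logic.
\item The class of Kripke frames satisfying $T$ reflects ultrafilter extensions and is closed under disjoint unions, generated subframes and p-morphic images.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (ii) and (iii) is the theorem of~\cite{GT75}. Formulae are evaluated classically in frames with one world, so (i) implies (ii).

Let $\Phi$ witness (ii), and write its members using $\wedge$, $\neg$ and $\Box$ only. Take a new letter $q$ and abbreviate $\psi \to q$ by $\neg_q\psi$. Define $p^q = \neg_q\neg_qp$ and $(\neg\psi)^q = \neg_q\psi^q$, and let $(\cdot)^q$ commute with $\wedge$ and $\Box$. For $\phi \in \Phi$ of modal depth $d$, put
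\[
  \phi^* = \bigwedge_{j<d}\Box^j\big((q \to \Box q) \wedge (\Diamond q \to q)\big) \to \phi^q.
\]
We show that these formulae define the first-order $T$-frames.

First, $\phi^* \in \IK(T)$. Let $Q$ be the formula $q(x)$, and let $(\cdot)^Q$ be the G\"odel-Gentzen translation with $Q$ in place of $\bot$. It turns classical derivations into intuitionistic ones. For coherent $\alpha$, an induction shows that $\alpha^Q$ is equivalent to $\neg_Q\neg_Q\alpha$, so $T$ intuitionistically implies $T^Q$ (cf.~\cite{Pal02}). Since $T$ classically proves $\st_x(\phi)$, it intuitionistically proves $\st_x(\phi)^Q$. The antecedent of $\phi^*$ implies $q(y) \leftrightarrow q(x)$ whenever $xR^jy$ with $j \leq d$. Under this hypothesis $\st_x(\phi)^Q$ is equivalent to $\st_x(\phi^q)$, by induction on subformulae. In the step for $\Box$, the double negation on the guard can be dropped because translated formulae are stable under $\neg_Q\neg_Q$.

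Conversely, let $\mo{M}$ validate $\phi^*$, and fix a world $w$ and a classical valuation on $\mo{M}_w$. Extend it by making all letters false at the worlds strictly below $w$, and true at the worlds $w' \not\leq w$. Let $q$ hold exactly at the worlds $w' \not\leq w$. The antecedent of $\phi^*$ is then true everywhere. Each $\psi^q$ is true at all worlds strictly above $w$, and it holds at $(w,e)$ iff $\psi$ holds classically at $e$. So $\mo{M}_w$ validates $\phi$. If this is so for all $\phi \in \Phi$, then $\mo{M}_w$ satisfies $T$.
\end{proof}

%================================================================================
\section{A Dichotomy for Geach Conditions}\label{sec:dichotomy}

Call a Geach condition \emph{tame} if it is Horn or serial, and \emph{wild} otherwise. We deal with tame conditions in Sec.~\ref{subsec:tame}. For wild ones we prepare two lemmas (Sec.~\ref{subsec:layers}) and turn each graph into a birelational frame (Sec.~\ref{subsec:bridges}). The formulae valid in this frame depend on the chromatic number of the graph (Sec.~\ref{subsec:colour}), and the dichotomy follows (Sec.~\ref{subsec:main}).

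%--------------------------------------------------------------------------------
\subsection{Tame Conditions}\label{subsec:tame}

\begin{lemma}\label{lem:unravel}
Let $\Gamma$ be a set of tame conditions. Then every birelational frame $\mo{F}$ that satisfies $\Gamma$ validates $\IK(\Gamma)$.
\end{lemma}

\begin{proof}
A \emph{chart} is a rooted tree $t$ with an $R$-p-morphism $h : t \to \mo{F}$. Given a chart, a node $d \in t$ and a point $a \geq h(d)$, there is a chart $(t',h')$ with $t \subseteq t'$, $h \leq h'$ on $t$, and $h'(d) = a$. Indeed, define $h'$ along the path from $d$ back to the root using (F2), and on the other nodes of $t$ by induction on their depth using (F1). Then attach new branches to restore the back condition.

Start with the unravelling of a point $x \in \mo{F}$, and repeatedly choose one such extension for each pair $(d,a)$. This gives a tree $W$ of charts. Let the stalk at $(t,h)$ be the free model $\bar{t}$ of the Horn members of $\Gamma$ over $t$, obtained by adding edges and identifying nodes. By freeness, the inclusions of trees induce homomorphisms between stalks, and $h$ factors through a homomorphism $\bar{h} : \bar{t} \to \mo{F}$. Since $t \to \bar{t}$ is onto, $\bar{h}$ is an $R$-p-morphism. A serial condition is the classical validity of $\Box^k\Diamond^l\top$ or $\Box^m\Diamond^n\top$, so it transfers from $\mo{F}$ to $\bar{t}$.

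We thus have a first-order $\Gamma$-frame. By the choice of $W$, the maps $\bar{h}$ combine to a p-morphism from its total frame to $\mo{F}$. Its image contains $x$, and $x$ was arbitrary.
\end{proof}

\begin{proposition}\label{prop:tame}
Let $\Gamma$ be a set of tame conditions. Then $\IK(\Gamma) = \BK(\Gamma)$, this logic is axiomatised by $\{ \gamma_G \mid G \in \Gamma \}$, and each of these axioms is canonical.
\end{proposition}

\begin{proof}
Let $\mathcal{A}$ validate $\gamma_G$, with $G = G(k,l,m,n)$ tame. We claim that $\mathcal{A}_+$ satisfies $G$. Suppose $\mo{p}R^k\mo{q}$ and $\mo{p}R^m\mo{r}$. Up to symmetry there are three cases.
\begin{itemize}
\item $l = n = 0$. If $a \in \mo{q}$ then $\Diamond^ka \in \mo{p}$, so $\Box^ma \in \mo{p}$ and $a \in \mo{r}$. By symmetry $\mo{q} = \mo{r}$.
\item $l = 1$ and $n = 0$. If $\Box a \in \mo{q}$ then $\Diamond^k\Box a \in \mo{p}$, so $\Box^ma \in \mo{p}$ and $a \in \mo{r}$. If $a \in \mo{r}$ then $\Diamond^ma \in \mo{p}$, so $\Box^k\Diamond a \in \mo{p}$ and $\Diamond a \in \mo{q}$. Hence $\mo{q}R\mo{r}$.
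\item $m = 0$ and $n = k+l$. Substituting $\top$ in $\gamma_G$ gives $\Box^k\Diamond^l\top \in \mo{p}$. So $\mo{q}$ has an $R^l$-successor, which is an $R^n$-successor of $\mo{r} = \mo{p}$.
\end{itemize}
With Lem.~\ref{lem:unravel} and Exm.~\ref{exm:geach}, the claim shows that $\gamma_G$ is canonical. Let $\Lambda$ be the logic axiomatised by the $\gamma_G$. The same two results give $\Lambda \subseteq \IK(\Gamma) \subseteq \BK(\Gamma)$. The claim, applied to the Lindenbaum-Tarski algebra of $\Lambda$, gives $\BK(\Gamma) \subseteq \Lambda$.
\end{proof}

%--------------------------------------------------------------------------------
\subsection{Frames with Two Layers}\label{subsec:layers}

A birelational frame has \emph{two layers} if it is a disjoint union of Kripke frames $X_0$ and $X_1$, the relation $<$ is nonempty, and $a < b$ only holds for $a \in X_0$ and $b \in X_1$.

\begin{lemma}\label{lem:layers}
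Let $\mo{F}$ have two layers, and let $\mu : Y \to X_0$ be a surjective p-morphism of Kripke frames. Call a homomorphism $h : Y \to X_1$ a \emph{lift} if $\mu(e) < h(e)$ for all $e \in Y$. Suppose that whenever $\mu(d) < b$ there is a lift $h$ with $h(d) = b$. Then $\mo{F}$ is a p-morphic image of the total frame of a first-order frame all of whose stalks are $Y$ or $X_1$.
\end{lemma}

\begin{proof}
Take a least world with stalk $Y$. For each lift $h$, put above it a maximal world with stalk $X_1$ and transition map $h$. The p-morphism is $\mu$ on the least stalk and the identity on the others. The hypothesis is its back condition for $\leq$.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $V$ be a valuation on a birelational frame, and $\phi$ a formula. Write $a \equiv a'$ if $a$ and $a'$ satisfy the same subformulae of $\phi$. Suppose that $a$ and $b$ are $\leq$-maximal and $a \equiv a' R\, b' \equiv b$. Then adding the edge $(a,b)$ gives a birelational frame, and does not change the truth set of $\phi$ under $V$.
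\end{lemma}

\begin{proof}
Conditions (F1) and (F2) hold for the new edge by maximality. Now use induction on subformulae, where the following observations about the old model handle the modal steps. For a subformula $\Diamond\psi$, if $b \Vdash \psi$ then $b' \Vdash \psi$, so $a'$ and $a$ satisfy $\Diamond\psi$. If a subformula $\Box\psi$ holds at some $x \leq a$, then it holds at $a$ and $a'$, so $b'$ and $b$ satisfy $\psi$.
\end{proof}

%--------------------------------------------------------------------------------
\subsection{From Graphs to Frames}\label{subsec:bridges}

\begin{assum}\label{ass:wild}
In this subsection and the next, $\Gamma$ is a set of Geach conditions with no Horn member and at least one wild member. Among the wild members we fix $G = G(k,l,m,n)$ with $L := l+n$ least. So $L \geq 2$, and by symmetry we may assume $l \geq 1$.
\end{assum}

An \emph{$(a,b)$-path} from $p$ to $q$ is a sequence $p = u_0, \ldots, u_{a+b} = q$ with $u_{i-1}Ru_i$ for $1 \leq i \leq a$ and $u_iRu_{i-1}$ for $i > a$. Read backwards, it is a $(b,a)$-path from $q$ to $p$. The condition $G(k',l',m',n')$ \emph{demands} an $(l',n')$-path from $p$ to $q$ if $p$ and $q$ are an $R^{k'}$- and an $R^{m'}$-successor of one point.

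\begin{definition}
Let $A$ be the tree with root $x$ and two otherwise disjoint branches, of lengths $k$ and $m$, ending in $y$ and $z$. Put $B_0 = A$, and obtain $B_{s+1}$ from $B_s$ as follows.
\begin{itemize}
\item Give each point of $B_s$ a new successor.
\item For each $(l',n')$-path from $p$ to $q$ that a wild member of $\Gamma$ demands in $B_s$, \emph{attach} such a path with new inner points. This is done only once for given $p,q,l',n'$, and an attached path also serves for the reversed demand.
\end{itemize}
Let $B = \bigcup_s B_s$, and let $P = (v_0, \ldots, v_L)$ be the attached $(l,n)$-path from $y$ to $z$.
\end{definition}

\begin{lemma}\label{lem:unique}
The only $(l,n)$-path from $y$ to $z$ in $B$ is $P$.
\end{lemma}

\begin{proof}
View $B$ as an undirected multigraph with one edge for each pair in $R$. It has no loops, and each $B_s$ is an induced subgraph. An $(l,n)$-path from $y$ to $z$ is a walk that can only backtrack where it changes direction. After $j \geq 0$ cancellations we get a reduced walk with $l-j$ forward steps followed by $n-j$ backward steps.

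Suppose this walk stays in the tree $A$. Then it is the unique reduced walk from $y$ to $z$, which has $k$ backward steps followed by $m$ forward steps. So either $k = 0$, $n = j$ and $l-j = m$, or $m = 0$, $l = j$ and $n-j = k$. In both cases $G$ is serial, a contradiction.

Hence the least $s$ such that the walk lies in $B_s$ is positive. Let $u$ be a point of the walk outside $B_{s-1}$. A reduced walk cannot pass through a point with a single incident edge, so $u$ is an inner point of an attached path $Q$ with at least $L$ edges. In $B_s$ the inner points of $Q$ have no other edges, so the walk runs through all of $Q$. Therefore $j = 0$ and the walk is $Q$, read in one of the two directions. Only one $(l,n)$-path from $y$ to $z$ was attached, so $Q$ is $P$. Finally, $P$ read backwards is an $(l,n)$-path from $y$ to $z$ only if $y = z$ and $l = n$, which would again make $G$ serial.
\end{proof}

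Put $v = v_1$ and $D = A \cup \{ v_2, \ldots, v_{L-1} \}$, and let $O = B \setminus (D \cup \{v\})$. The set $D$ is finite and connected. There are exactly two edges between $v$ and $D$. One is $\epsilon_1 = (y,v)$. The other is $\epsilon_2 = (v,v_2)$ if $l \geq 2$, and $\epsilon_2 = (v_2,v)$ if $l = 1$. They are distinct, because $l = 1$ and $v_2 = y$ would make $G$ the serial condition $G(0,1,0,1)$.

\begin{example}
For directedness, $D = A$ is the fork $y \leftarrow x \to z$. The point $v$ is the only common successor of $y$ and $z$ in $B$, and $\epsilon_1,\epsilon_2$ are the edges from $y$ and $z$ to $v$.
\end{example}

We now make several copies of $D$, and replace $v$ by points that may join different copies.

\begin{definition}
Let $I$ be a nonempty set. A \emph{bridge} is a pair $s = (J_s,K_s)$ of nonempty subsets of $I$. It is \emph{full} if $J_s = K_s = I$. For an indexed family $S$ of bridges, the Kripke frame $B[I,S]$ has as its points the disjoint union of $O$, $D \times I$ and $S$. Each point has a \emph{label} in $B$: we put $\lambda(o) = o$, $\lambda(c,i) = c$ and $\lambda(s) = v$. The pair $(a,b)$ is an edge if $(\lambda(a),\lambda(b))$ is an edge of $B$ and the following hold.
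\begin{itemize}
\item If $a,b \in D \times I$, then they have the same second coordinate.
\item If the pair joins a bridge $s$ and a point $(c,i)$, then $i \in J_s$ in case it lies over $\epsilon_1$, and $i \in K_s$ in case it lies over $\epsilon_2$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:bridge}
Suppose $S$ contains a full bridge $f$.
\begin{enumerate}[\rm(i)]
\item For every point $a$ of $B[I,S]$ and every edge of $B$ at $\lambda(a)$, there is an edge at $a$ lying over it whose other end is not in $S \setminus \{f\}$.
\item $B[I,S]$ satisfies $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is immediate from the definition. It shows that every point has a successor, so the serial members of $\Gamma$ hold. Suppose a wild member demands a path from $a$ to $b$. Since $\lambda$ is a homomorphism, a path $Q$ of the same shape from $\lambda(a)$ to $\lambda(b)$ has been attached in $B$. If $Q$ is not $P$ or its reverse, then its inner points lie in $O$, and they also form such a path from $a$ to $b$. Otherwise $a$ and $b$ are $(y,i)$ and $(z,j)$ in some order, and we use the path $(y,i), f, (v_2,j), \ldots, (v_L,j)$.
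\end{proof}

By a \emph{graph} we mean a nonempty set $I$ with a symmetric relation $E$ in which every vertex $i$ has a nonempty set $E(i)$ of neighbours. Loops are allowed.

\begin{definition}
For a graph $H = (I,E)$, the frame $\mo{F}(H)$ has the following two layers.
\begin{itemize}
\item The layer $X_0$ has one copy of $D$, and a full bridge $v^i$ for each $i \in I$. That is, it is $B$ with $v$ replaced by the points $v^i$.
\item The layer $X_1$ is $B[I,S]$, where $S$ consists of a full bridge $f$ and the bridges $t_i = (\{i\},E(i))$ for $i \in I$.
\end{itemize}
For $a \in X_0$ and $b \in X_1$ we put $a < b$ if $\lambda(a) = \lambda(b)$, except that the only point below $t_i$ is $v^i$.
\end{definition}

A point of $X_1$ that is not one of the $t_i$ lies above every point of $X_0$ with the same label. So Lem.~\ref{lem:bridge} shows that $\mo{F}(H)$ is birelational and satisfies $\Gamma$.

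The idea is the following. A first-order frame covering $\mo{F}(H)$ needs a path from $y$ to $z$, and this path passes through some $v^i$. When $v^i$ grows to $t_i$, the whole cycle formed by $A$ and $P$ has to grow with it. This is possible only if $t_i$ joins a copy of $D$ to itself. The remaining points $v^j$ do no harm, as they can be covered by points that lie on no such cycle.

\begin{lemma}\label{lem:loop}
If $H$ has a loop, then $\mo{F}(H)$ validates $\IK(\Gamma)$.
\end{lemma}

\begin{proof}
Let $i_0 \in E(i_0)$. Put $Y = B[\{0,1\},S']$, where $S'$ consists of a full bridge $f'$ and a bridge $s_{i,a} = (\{a\},\{1-a\})$ for each $i \in I$ and $a \in \{0,1\}$. Define $\mu : Y \to X_0$ by
\[
  \mu(o) = o, \qquad \mu(c,a) = c, \qquad \mu(s_{i,a}) = v^i, \qquad \mu(f') = v^{i_0}.
\]
This is a surjective homomorphism. The back condition for successors other than the $v^i$ follows from Lem.~\ref{lem:bridge}(i). For $v^i$ it holds because every point whose label is adjacent to $v$ is joined, over each such edge, to $s_{i,0}$ or $s_{i,1}$.

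We check the hypothesis of Lem.~\ref{lem:layers}. For $i,j \in I$, let $h_{i,j} : Y \to X_1$ fix $O$, send the copies $0$ and $1$ of $D$ to the copies $i$ and $j$, and send all bridges to $f$. This is a lift. Now let $\mu(d) < b$.
\begin{itemize}
\item If $b$ is not one of the $t_i$, then $h_{i,i}(d) = b$ for a suitable $i$.
\item If $b = t_i$ and $d = s_{i,a}$, pick $j \in E(i)$. Take $h_{i,j}$ if $a = 0$ and $h_{j,i}$ if $a = 1$, and change its value at $d$ to $t_i$.
\item If $b = t_{i_0}$ and $d = f'$, take $h_{i_0,i_0}$ and change its value at $d$ to $t_{i_0}$.
\end{itemize}
The modified maps are still lifts; in the last case this uses the loop. Both $Y$ and $X_1$ satisfy $\Gamma$, so $\mo{F}(H)$ is a p-morphic image of a first-order $\Gamma$-frame.
\end{proof}

%--------------------------------------------------------------------------------
\subsection{Colourings}\label{subsec:colour}

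\begin{lemma}\label{lem:large}
Let $\phi \in \IK(\Gamma)$. Then $\mo{F}(H)$ validates $\phi$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $\phi$ has $r$ subformulae, and the chromatic number of $H$ exceeds $2^r$;
\item $\phi$ has at most $N$ letters, and $H$ is a complete graph with more than $2^{N(|D|+2)}$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a valuation. We first find adjacent vertices $i,j$ such that $(v_2,i)$ and $(v_2,j)$ satisfy the same subformulae of $\phi$. In case (i) they exist because these sets of subformulae cannot form a proper colouring. In case (ii) there are $i \neq j$ such that the valuation of the letters of $\phi$ on $(D \times \{i\}) \cup \{ t_i, v^i \}$ matches that on $(D \times \{j\}) \cup \{ t_j, v^j \}$. Swapping $i$ and $j$ is then an automorphism of the model, so these vertices will do.

Let $H'$ be $H$ with a loop at $i$. The frame $\mo{F}(H')$ is $\mo{F}(H)$ with an edge over $\epsilon_2$ between $t_i$ and $(v_2,i)$ added. There already is such an edge between $t_i$ and $(v_2,j)$. By Lem.~\ref{lem:edge}, $\phi$ has the same truth set in both frames, and by Lem.~\ref{lem:loop} it is true everywhere in $\mo{F}(H')$.
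\end{proof}

Next we write down a formula that excludes colourings with $\kappa$ colours, where $\kappa$ is finite. Define subsets $U_i$ and $Z_i$ of $B$, for $0 \leq i \leq L$, as follows. The set $U_i$ contains the points reached from $y$ by the first $i$ steps of the pattern ``$l$ steps forward, $n$ steps backward''. The set $Z_i$ contains the points from which $z$ is reached by the last $L-i$ steps. By Lem.~\ref{lem:unique}, $U_i \cap Z_i = \{v_i\}$.

Let $\mathcal{S}$ be the finite family consisting of the sets $U_i$ and $Z_i$, the set $D$, and the singletons $\{c\}$ with $c \in D \cup \{v\}$. We use letters $p_S$ for $S \in \mathcal{S}$, writing $p_c$ for $p_{\{c\}}$. We also use letters $q$ and $t$, and letters $r_\alpha$ and $\tau_\alpha$ for $\alpha < \kappa$.

\begin{definition}
Let $\Delta$ be the conjunction of the following \emph{laws}, where $S,S',S'' \in \mathcal{S}$ and $\alpha < \kappa$.
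\begin{enumerate}[(L1)]
\item $p_S \to \Box p_{S'}$ if $R[S] \subseteq S'$; \ $\Diamond p_S \to p_{S'}$ if $R^{-1}[S] \subseteq S'$; \ $p_S \wedge p_{S'} \to p_{S''}$ if $S \cap S' \subseteq S''$.
\item $\Diamond q \to q$ \ and \ $p_v \wedge \neg t \to q$.
\item $t \to \bigvee_\alpha \tau_\alpha$.
\item $p_y \wedge \Diamond\tau_\alpha \to r_\alpha$; \ $r_\alpha \to \Box(p_D \to r_\alpha)$; \ $p_D \wedge \Diamond r_\alpha \to r_\alpha$.
\item $\neg(\tau_\alpha \wedge \Diamond(p_{v_2} \wedge r_\alpha))$ if $l \geq 2$, and $\neg(p_{v_2} \wedge r_\alpha \wedge \Diamond\tau_\alpha)$ if $l = 1$.
\end{enumerate}
For $c \in A$, let $\theta_c$ be the conjunction of $p_c$ and the formulae $\Diamond\theta_{c'}$ for the children $c'$ of $c$ in $A$. Put
\[
  \phi_\kappa = \Big( \theta_x \wedge \bigwedge_{j \leq k+m+L} \Box^j\Delta \Big) \to q.
\]
\end{definition}

\begin{lemma}\label{lem:valid}
We have $\phi_\kappa \in \IK(\Gamma)$.
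\end{lemma}

\begin{proof}
Suppose a point $(w,d)$ of a model on a first-order $\Gamma$-frame satisfies the antecedent but not $q$. By $\theta_x$ there is a homomorphism $c \mapsto d_c$ from $A$ to the stalk at $w$, with $d_x = d$ and $d_c \Vdash p_c$. By $G$, this stalk contains an $(l,n)$-path $u_0, \ldots, u_L$ from $d_y$ to $d_z$. All these elements are reached from $d$ in at most $k+m+L$ steps, so they satisfy $\Delta$ at $w$ and at all later worlds.

Applying (L1) from both ends of the path shows that $u_i$ satisfies $p_{U_i}$ and $p_{Z_i}$, and hence $p_{v_i}$. Put $d_{v_i} = u_i$. Then $d_cRd_{c'}$ for each edge $(c,c')$ within $D$, and $d_c \Vdash p_D$ for all $c \in D$.

Since $dR^{k+1}u_1$, the first law of (L2) shows that $q$ fails at $(w,u_1)$. By the second, $u_1$ satisfies $t$ at some world $w' \geq w$, and by (L3) it satisfies some $\tau_\alpha$ there. All edges and letters persist to $w'$. At $w'$, the first law of (L4) gives $d_y \Vdash r_\alpha$. The other two carry $r_\alpha$ along the edges of $D$ in both directions. As $D$ is connected, $u_2 \Vdash r_\alpha$. This contradicts (L5).
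\end{proof}

\begin{lemma}\label{lem:refute}
If $H$ has a proper colouring with $\kappa$ colours, then $\mo{F}(H)$ refutes $\phi_\kappa$.
\end{lemma}

\begin{proof}
Let $I_\alpha$ be the set of vertices of colour $\alpha$. Interpret the letters by the upsets
\[
  p_S = \lambda^{-1}(S), \quad q = X_1, \quad t = \{ t_i \mid i \in I \}, \quad
  r_\alpha = D \times I_\alpha \subseteq X_1, \quad \tau_\alpha = \{ t_i \mid i \in I_\alpha \}.
\]
Then all laws are true everywhere. For (L1), note that $\lambda$ preserves edges and is constant along $\leq$. For (L2), no edge joins the layers, and $v^i < t_i$. The law (L3) is clear, and (L4) holds by the definition of the edges of $X_1$. Finally, (L5) holds because $E(i)$ is disjoint from $I_\alpha$ when $i \in I_\alpha$. The copy of $x$ in $X_0$ satisfies $\theta_x$ and does not satisfy $q$.
\end{proof}

To deal with canonical formulae we use the following theorem of Hodkinson and Venema~\cite[Sec.~2]{HV05}. For every $s \geq 2$ there are finite graphs $H_0, H_1, \ldots$ of chromatic number $s$ and surjective p-morphisms $\rho_e : H_{e+1} \to H_e$ such that $H_e$ has no odd cycle of length at most $e$. (Isolated vertices can be deleted, since the $\rho_e$ preserve and reflect isolation.)

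A \emph{thread} is a sequence $(i_e)$ with $\rho_e(i_{e+1}) = i_e$. Call two threads adjacent if they are adjacent in every coordinate. An odd closed walk of threads would project to one of the same length in every $H_e$. So the threads have a proper colouring with two colours.

\begin{lemma}\label{lem:limit}
For every $s$ there is an $\IK$-algebra $\mathcal{A}$ that validates all members of $\IK(\Gamma)$ with at most $s$ subformulae, and such that $\mathcal{A}_+$ refutes $\phi_2$.
\end{lemma}

\begin{proof}
Take graphs $H_e = (I_e,E_e)$ as above, of chromatic number $2^s+1$. Applying $\rho_e$ to the indices of $(c,i)$, $t_i$ and $v^i$, and fixing all other points, gives a surjective p-morphism $\mo{F}(H_{e+1}) \to \mo{F}(H_e)$. Here the back condition of $\rho_e$ is needed for the edges over $\epsilon_2$. Taking inverse images, the algebras of upsets of these frames form a chain of embeddings. Let $\mathcal{A}$ be its union. By Lem.~\ref{lem:large}(i) it validates the required formulae.

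The upsets assigned to $p_S$, $q$ and $t$ in Lem.~\ref{lem:refute} are compatible with the embeddings. So they are elements of $\mathcal{A}$, and we interpret each of these letters in $\mathcal{A}_+$ by the prime filters containing the corresponding element. Then (L1) and (L2) are true everywhere. The elements of $\mathcal{A}$ containing the copy of $x$ in $X_0$ form a prime filter, which satisfies $\theta_x$ and not $q$.

The upset $D \times I_e$ is also the same element of $\mathcal{A}$ for all $e$. A prime filter containing it contains exactly one set $D \times \{i_e\}$ for each $e$, and the $i_e$ form a thread. In the same way, a prime filter containing $t$ determines a thread by means of the sets $\{t_{i_e}\}$. Larger prime filters have the same thread. Fix a proper two-colouring of the threads. Let $r_\alpha$ hold at the prime filters of the first kind whose thread has colour $\alpha$, and $\tau_\alpha$ at those of the second kind.

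The law (L3) is now clear. For each $e$ and $i \in I_e$, the laws (L4) evaluate to $\top$ in $\mathcal{A}$ when $r_\alpha$ and $\tau_\alpha$ are read as $D \times \{i\}$ and $\{t_i\}$. By the definition of $R$ in $\mathcal{A}_+$, they therefore carry every coordinate of a thread, and so its colour, along the relevant edges. This gives (L4) in $\mathcal{A}_+$.

Similarly, (L5) evaluates to $\top$ when $\tau_\alpha$ and $r_\alpha$ are read as $\{t_i\}$ and $D \times \{j\}$ for non-adjacent $i,j \in I_e$. So if a prime filter of the second kind is joined, in the direction of $\epsilon_2$, to one of the first kind that satisfies $p_{v_2}$, then their threads are adjacent and have different colours. This gives (L5). Hence $\mathcal{A}_+$ refutes $\phi_2$.
\end{proof}

%--------------------------------------------------------------------------------
\subsection{The Dichotomy Theorem}\label{subsec:main}

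We say that a logic is \emph{axiomatisable in finitely many variables} if it is axiomatised by a possibly infinite set of formulae that together use finitely many letters.

\begin{theorem}\label{thm:wild}
Let $\Gamma$ be a set of Geach conditions with no Horn member and at least one wild member. Then $\IK(\Gamma)$ is not axiomatisable in finitely many variables, is not axiomatisable by canonical formulae, and strictly contains $\BK(\Gamma)$.
\end{theorem}

\begin{proof}
Let $\Sigma$ axiomatise $\IK(\Gamma)$. Suppose it uses $N$ letters, and let $H$ be the complete graph on $\kappa = 2^{N(|D|+2)}+1$ vertices. By Lem.~\ref{lem:large}(ii), $\mo{F}(H)$ validates $\Sigma$, and hence $\IK(\Gamma)$. This contradicts Lem.~\ref{lem:valid} and~\ref{lem:refute}.

Suppose instead that all members of $\Sigma$ are canonical. The formula $\phi_2$ is derivable from a finite set $\Sigma_0 \subseteq \Sigma$. By Lem.~\ref{lem:limit} there is an algebra $\mathcal{A}$ validating $\Sigma_0$ such that $\mathcal{A}_+$ refutes $\phi_2$. But $\mathcal{A}_+$ validates $\Sigma_0$ by canonicity, and hence also $\phi_2$.

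Finally, if $H$ is a single edge, then $\mo{F}(H)$ satisfies $\Gamma$ and refutes $\phi_2$. So $\phi_2 \notin \BK(\Gamma)$.
\end{proof}

Together with Prop.~\ref{prop:tame}, this proves our main result.

\begin{theorem}\label{thm:dichotomy}
For a Geach condition $G$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $G$ is Horn or serial.
\item $\IK(G)$ is axiomatised by $\gamma_G$.
\item $\IK(G)$ is axiomatisable in finitely many variables.
\item $\IK(G)$ is axiomatisable by canonical formulae.
\item $\IK(G) = \BK(G)$.
\end{enumerate}
\end{theorem}

%================================================================================
\section{Applications}\label{sec:app}

%--------------------------------------------------------------------------------
\subsection{Directedness and Density}

Directedness is the wild condition $G(1,1,1,1)$. The inclusion $R^a \subseteq R^b$ is $G(a,0,0,b)$, which is wild exactly when $b \geq 2$ and $a \neq b$. Density is the case $a = 1$, $b = 2$. So Thm.~\ref{thm:dichotomy} gives:

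\begin{corollary}
The logics of directed and of dense first-order frames are axiomatisable neither in finitely many variables nor by canonical formulae. The logic of first-order frames satisfying $R^a \subseteq R^b$ is finitely axiomatisable iff $b \leq 1$ or $a = b$.
\end{corollary}

Each of these classes is defined by a single formula (Exm.~\ref{exm:geach}). In the wild cases that formula is incomplete for the class it defines, and no finite number of further axioms repairs this.

%--------------------------------------------------------------------------------
\subsection{Directed Preorders}

Directedness is most often combined with transitivity and reflexivity. These are Horn conditions, so Thm.~\ref{thm:wild} does not apply. A different family of frames covers this case, along with a whole interval of logics.

\begin{theorem}\label{thm:interval}
Let $\Lambda$ be a logic that contains $\IK(G(1,1,1,1))$ and is valid in every first-order frame whose stalks are finite posets with a greatest element. Then $\Lambda$ is not axiomatisable in finitely many variables. In particular, this holds for the logics of transitive directed first-order frames and of first-order frames whose stalks are directed preorders.
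\end{theorem}

\begin{proof}
Suppose $\Lambda$ is axiomatised using $N$ letters, and let $I$ be a finite set with $M > 2^{4N}$ elements. We define a frame $\mo{F}$ with two layers. Here $i$ and $j$ range over $I$, and $R$ is the reflexive transitive closure of the edges shown.
\begin{align*}
  X_0 &: \quad x \to y_i \to u, \\
  X_1 &: \quad x_j \to y_i' \ \ (i \neq j), \qquad x_i \to y_i'' \to \infty, \qquad y_i' \to u' \to \infty.
\end{align*}
The points above $x$ are the $x_i$, those above $y_i$ are $y_i'$ and $y_i''$, and those above $u$ are $u'$ and $\infty$. Inspection of the edges of $X_0$ shows that (F1) and (F2) hold.

We first show that $\mo{F}$ validates the axioms. Let $\phi$ be an axiom, and fix a valuation. There are $i \neq j$ such that the valuation on $y_i,y_i',y_i'',x_i$ matches that on $y_j,y_j',y_j'',x_j$. Swapping $i$ and $j$ is an automorphism of the model, so $y_i'$ and $y_j'$ satisfy the same formulae in the $N$ letters. Since $x_iRy_j'$, Lem.~\ref{lem:edge} lets us add the edge $(x_i,y_i')$ without changing the truth set of $\phi$. Both layers are still finite posets with a greatest element.

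Apply Lem.~\ref{lem:layers} to the new frame, with $Y = X_0$ and $\mu$ the identity. For each $g \in I$ there is a lift with $x \mapsto x_g$, $y_g \mapsto y_g''$, $u \mapsto \infty$, and $y_{g'} \mapsto y_{g'}'$ for $g' \neq g$. The new edge provides a further lift, with $x \mapsto x_i$, $u \mapsto u'$, and $y_g \mapsto y_g'$ for all $g$. These lifts reach every point of $X_1$. So the new frame validates $\Lambda$, and $\phi$ is true everywhere in $\mo{F}$.

It remains to find a member of $\Lambda$ that $\mo{F}$ refutes. Let $\Delta$ be the conjunction of the following formulae, for all $i \neq j$:
\begin{gather*}
  p_i \to \Box(p_i \vee s), \qquad s \to \Box s, \qquad \neg(p_i \wedge p_j), \\
  \Diamond q \to q, \qquad s \wedge \neg e \to q, \qquad \Diamond e \to e, \qquad \neg\textstyle\bigwedge_{g \in I} \Diamond(e \wedge p_g).
\end{gather*}
Put $\psi = (\bigwedge_{i} \Diamond p_i \wedge \bigwedge_{r \leq M} \Box^r\Delta) \to q$. Interpret $p_i$ and $s$ as the upsets generated by $y_i$ and $u$, interpret $q$ as $X_1$, and $e$ as the set of $R$-predecessors of $u'$. Then $\Delta$ is true everywhere in $\mo{F}$, its last conjunct because no point sees all the $y_g'$. So $\psi$ fails at $x$.

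Now suppose that $(w,d)$ satisfies the antecedent of $\psi$ but not $q$, in a model on a directed first-order frame. Choose successors $d_i \Vdash p_i$ of $d$. Directedness implies that if $dR^ra$ and $dRb$, then $aRc$ and $bR^rc$ for some $c$. By induction, the $d_i$ have a common $R^{M-1}$-successor $c$. It satisfies $p_i \vee s$ for every $i$, and hence $s$. It does not satisfy $q$, so it satisfies $e$ at a later world. At that world every $d_i$ satisfies $e \wedge p_i$, contradicting the last conjunct of $\Delta$ at $d$. Thus $\psi \in \IK(G(1,1,1,1)) \subseteq \Lambda$, although $\mo{F}$ validates $\Lambda$ and refutes $\psi$.
\end{proof}

%================================================================================
\section{Conclusions}

Reading Kripke semantics intuitionistically does not change which coherent conditions are modally definable. It does change which of them can be axiomatised: among the Geach conditions, only the Horn and serial ones keep a finite or a canonical axiomatisation. Our results leave the following questions open.

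\begin{description}
\item[Mixed sets of conditions.]
Prop.~\ref{prop:tame} and Thm.~\ref{thm:wild} do not cover sets that contain both Horn and wild conditions. Such sets can go either way. Reflexivity implies density, so that pair is finitely axiomatisable, while transitivity with directedness is not. We do not know the answer for transitivity with density.
\item[Disjunctive conditions.]
Linearity is coherent, but it is not a Geach condition. Is Simpson's version of $\mathsf{S4.3}$ finitely axiomatisable?
\item[Other classes of frames.]
Thm.~\ref{thm:gt} concerns classes given by a coherent condition on the stalks. A structural description of the axiomatic classes that also constrain the poset of worlds, or the transition maps, would need further ideas.
\end{description}

\end{document}
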